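\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tn}{|\!|\!|}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Zakharov-Kuznetsov equation]{Scattering below the ground
state for the 2D generalized Zakharov-Kuznetsov equation with even nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the supercritical equation
$\partial_tu+\partial_x\Delta u+\partial_x(u^{k+1})=0$ in the plane, with
$k\ge5$ odd. We prove that every solution satisfying the sharp mass-energy
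conditions for global existence scatters in the energy space. No smallness,
symmetry or decay is assumed. For these powers this answers a question of
Farah, Linares and Pastor.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of the global solutions that a sharp
Gagliardo-Nirenberg inequality provides for a supercritical dispersive model.
The model is the initial value problem (IVP) for the generalized
Zakharov-Kuznetsov (gZK) equation
\begin{equation}\label{gzk}
\begin{cases}
\partial_tu+\partial_x\Delta u+\partial_x(u^{k+1})=0,
\quad z=(x,y)\in\R^2,\ t\in\R,\ k\in\Z^+,\\
u(0)=u_0,
\end{cases}
\end{equation}
with $u$ real-valued. The quadratic equation goes back to the work of Zakharov
and Kuznetsov \cite{ZK} on ion-acoustic waves in a magnetized plasma. Solutions
independent of $y$ solve the generalized Korteweg-de Vries (gKdV) equation.

The IVP \eqref{gzk} is locally well-posed in $H^1(\R^2)$ for every $k$; see
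\cite{Fa}, \cite{LP1}, \cite{LP2}, \cite{FLP2}, \cite{RV}. Its solutions
conserve the mass and the energy
\[
M(u)=\int u^2\,dz,\qquad
E(u)=\frac12\int|\nabla u|^2\,dz-\frac1{k+2}\int u^{k+2}\,dz .
\]
The scaling $\lambda^{2/k}u(\lambda^3t,\lambda z)$ preserves the equation and
the $\dot H^{s_k}$ norm, where $s_k=1-2/k$. The supercritical case is therefore
$k>2$. Let $Q$ be the positive radial $H^1$ solution of
\begin{equation}\label{ground}
\Delta Q-Q+Q^{k+1}=0 .
\end{equation}
Then $Q(x-t,y)$ is a solitary wave, and it is unstable when $k>2$ \cite{dB}.

In \cite{FLP1}, Farah, Linares and Pastor combined two tools to obtain global
solutions of the supercritical dispersion generalized Benjamin-Ono equation. One
is a local theory based on smoothing and maximal function estimates. The other,
which comes from \cite{KM} and \cite{HR}, is that the best Gagliardo-Nirenberg
constant and the conservation laws trap the solution below the ground state. For
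\eqref{gzk} with $k\ge3$, they proved in \cite{FLP2} that conditions
\eqref{GR1} and \eqref{GR2} below give global solutions. They also proved
scattering for data that are small in $H^1\cap L^{(2k+2)/(2k+1)}$, and asked
whether all of their global solutions scatter. Gr\"unrock \cite{Gr} later
treated small data at the critical regularity. To our knowledge, scattering for
\eqref{gzk} has been known only in perturbative regimes.

In one dimension, large data scattering is known for defocusing equations; see
\cite{FLPV} for the gKdV equation and \cite{KK}, \cite{CLS} for equations of
Benjamin-Ono type. Those proofs rest on Tao's monotonicity formula \cite{Ta},
which says that the energy travels faster than the mass. This fails for the
linear part of \eqref{gzk}, because the horizontal speed $3\xi^2+\eta^2$ is not
a monotone function of $\xi^2+\eta^2$.

We prove the following.

\begin{theorem}\label{main}
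Let $k\ge5$ be odd and let $u_0\in H^1(\R^2)$. Assume that $E(u_0)\ge0$,
\begin{equation}\label{GR1}
E(u_0)^{s_k}M(u_0)^{1-s_k}<E(Q)^{s_k}M(Q)^{1-s_k}
\end{equation}
and
\begin{equation}\label{GR2}
\|\nabla u_0\|_{L^2}^{s_k}\|u_0\|_{L^2}^{1-s_k}
<\|\nabla Q\|_{L^2}^{s_k}\|Q\|_{L^2}^{1-s_k}.
\end{equation}
Then the global solution $u$ of \eqref{gzk} belongs to $L^6(\R\times\R^2)$, and
there are $u_\pm\in H^1(\R^2)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-t\partial_x\Delta}u_\pm\|_{H^1}=0 .
\]
\end{theorem}

The threshold cannot be raised, since the solitary wave does not scatter.

\begin{corollary}\label{cor}
Let $k\ge5$ be odd and $0<\lambda<1$. The solution with data $\lambda Q$
scatters in both time directions.
\end{corollary}

\begin{remark}
The question in \cite{FLP2} was asked for all $k\ge3$. We do not settle it for
$k=3$ or for even $k$. For $k\ge5$ the parity of $k$ is needed only in
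Section~\ref{sec:end}.
\end{remark}

We use both tools of \cite{FLP1} within the scheme of Kenig and Merle
\cite{KM}. If the theorem fails, there is a solution that stays compact around
a point $(X(t),Y(t))$. The sharp Gagliardo-Nirenberg inequality makes a virial
functional in the variable $y$ coercive on this solution. That functional
contains $\partial_x^{-1}$, and there is no Galilean invariance to fix $Y$. We
therefore place a truncated virial functional at a maximum of $Y$ and show that
$Y$ can neither stall nor turn back. The errors are controlled by a Strichartz
estimate on half-planes that the center avoids. It follows that the center moves
along a Lipschitz graph $x=h(y)$, and such a motion is incompatible with
$u^{k+1}\ge0$.

Several ingredients have precedents. Transverse virial identities come from the
Kadomtsev-Petviashvili equation \cite{Sa}, \cite{Liu}. The coercivity of a
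partial virial functional below the ground state appears for Schr\"odinger
equations in \cite{AC}. The splitting into incoming and outgoing waves is due to
Enss \cite{En}, and it was applied to compact solutions in \cite{KTV}. The sign
of an even power was exploited through functionals linear in $u$ in \cite{MP}
and, for the Zakharov-Kuznetsov equation, in \cite{MMPP}.

Section~\ref{sec:local} contains the local theory. The compact solution is
constructed in Section~\ref{sec:compact}, and its motion is described in
Section~\ref{sec:motion}. Theorem~\ref{main} is proved in Section~\ref{sec:end}.

\section{Local theory in the energy space}\label{sec:local}

From now on $k\ge5$, and
\[
f(u)=u^{k+1},\qquad F(u)=\frac{u^{k+2}}{k+2},\qquad
\rho=\|Q\|_{H^1},\qquad r=2k-\frac{18}5>5,
\]
where $\|u\|_{H^1}^2=\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2$. The linear group
$U(t)=e^{-t\partial_x\Delta}$ has symbol $e^{it\xi(\xi^2+\eta^2)}$. For a time
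interval $I$ we write $L^p_I=L^p(I\times\R^2)$, and we set
\[
\|G\|_{\cN_I}=\|G\|_{L^1_xL^2_{yt}},\qquad
\tn u\tn_I=\|u\|_{L^\infty_tH^1}+\|u\|_{L^5_tW^{1,5}}
+\|u\|_{L^r_xL^\infty_{yt}},
\]
with $t$ restricted to $I$. We first collect the linear estimates.

\begin{lemma}\label{linear}
The following estimates hold globally in time.
\begin{itemize}
\item[(i)] $\|U(t)\phi\|_{L^\infty}\lesssim|t|^{-2/3}\|\phi\|_{L^1}$ and
$\|U(t)\phi\|_{L^5_{txy}}+\|U(t)\phi\|_{L^3_tL^\infty_{xy}}
\lesssim\|\phi\|_{L^2}$.
\item[(ii)] $\|\nabla U(t)\phi\|_{L^\infty_xL^2_{yt}}\lesssim\|\phi\|_{L^2}$.
\item[(iii)] $\|U(t)\phi\|_{L^r_xL^\infty_{yt}}\lesssim\|\phi\|_{H^1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) see \cite[Lemma 2.3 and Proposition 2.4]{LP1}. Estimate (ii) is the
smoothing effect of \cite{Fa}. It follows from Plancherel's theorem in $(y,t)$
and the change of variables $\xi\mapsto\xi^3+\xi\eta^2$, whose Jacobian is at
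least $\xi^2+\eta^2$. If $\widehat\phi$ is supported in
$|(\xi,\eta)|\lesssim N$, the time frequencies of $U(t)\phi$ are $O(N^3)$.
Bernstein's inequality then gives
$\|U(t)\phi\|_{L^r_xL^\infty_{yt}}\lesssim N^{1-1/r}\|U(t)\phi\|_{L^5_{txy}}$.
Summing over dyadic $N\ge1$ gives (iii).
\end{proof}

\begin{corollary}\label{inhom}
If $u(t)=U(t-t_0)u(t_0)-\int_{t_0}^tU(t-s)\partial_xG(s)\,ds$ on $I$, then
\begin{align}
\|u\|_{L^\infty_tL^2}+\|u\|_{L^5_I}
&\lesssim\|u(t_0)\|_{L^2}+\|G\|_{\cN_I},\label{L0}\\
\tn u\tn_I&\lesssim\|u(t_0)\|_{H^1}+\|G\|_{\cN_I}+\|\partial_xG\|_{\cN_I}.
\label{L1}
\end{align}
\end{corollary}

\begin{proof}
The dual of Lemma~\ref{linear}(ii) is
\begin{equation}\label{dual}
\Big\|\nabla\int_IU(-s)G(s)\,ds\Big\|_{L^2}\lesssim\|G\|_{\cN_I}.
\end{equation}
Applied to $G$ and to $\partial_xG$, it gives the $L^\infty_tL^2$ and
$L^\infty_tH^1$ bounds. With Lemma~\ref{linear} it also gives the other bounds
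when $\int_{t_0}^t$ is replaced by $\int_I$. In those bounds all exponents on
the left exceed the exponents of $\cN_I$. Hence the Christ-Kiselev lemma for
mixed norms \cite[Lemma 3]{MR} yields the retarded estimates, as in \cite{FLP1}
and \cite{FHRY}.
\end{proof}

H\"older's inequality gives
\begin{equation}\label{holder}
\big\||u|^{9/5}|v|^{k-9/5}w\big\|_{\cN_I}
\le\|u\|_{L^6_I}^{9/5}\|v\|_{L^r_xL^\infty_{yt}}^{k-9/5}\|w\|_{L^5_I}.
\end{equation}
From $\|u\|_{L^6}^6\le\|u\|_{L^{20/3}}^5\|u\|_{L^4}$ and Sobolev's embedding we
also have
\begin{equation}\label{six}
\|u\|_{L^6_I}^6\lesssim\tn u\tn_I^5\,\sup_{t\in I}\|u(t)\|_{L^4},\qquad
\|u\|_{L^6_I}\lesssim|I|^{1/6}\tn u\tn_I .
\end{equation}

\begin{theorem}\label{lwp}
For $u_0\in H^1$ there is $T=T(\|u_0\|_{H^1})>0$ such that \eqref{gzk} has a
unique solution $u\in C([-T,T];H^1)$ with $\tn u\tn_{[-T,T]}<\infty$. It depends
continuously on $u_0$ and conserves $M$ and $E$.
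\end{theorem}

\begin{proof}
Let $\Psi(u)=U(t)u_0-\int_0^tU(t-s)\partial_xf(u)\,ds$. By \eqref{L1},
\eqref{holder} and \eqref{six},
\[
\tn\Psi(u)-\Psi(v)\tn\lesssim T^{3/10}(\tn u\tn+\tn v\tn)^k\tn u-v\tn ,
\]
and $\tn\Psi(0)\tn\lesssim\|u_0\|_{H^1}$. The contraction principle applies.
This solution and the one in \cite{LP2}, \cite{FLP2} are limits of the same
Picard iterates. They therefore coincide, and the conservation laws hold.
\end{proof}

\begin{lemma}\label{apriori}
There are $\eta_0,\eta_1>0$ with the following properties. Let $u$ be a solution
on $I$ with $\sup_I\|u(t)\|_{H^1}\le\rho$.
\begin{itemize}
\item[(i)] If $\|u\|_{L^6_I}\le\eta_0$, then $\tn u\tn_I\lesssim1$.
\item[(ii)] If $\sup_I\|u(t)\|_{L^4}\le\eta_1$, then $\|u\|_{L^6_I}\le\eta_0$.
\item[(iii)] If $\|u\|_{L^6_I}\le\Lambda$, then $\tn u\tn_I\le C(\Lambda)$. If
in addition $I=\R$, then $u$ scatters in $H^1$ in both time directions.
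\end{itemize}
\end{lemma}

\begin{proof}
For compact $J\subset I$ put
$n_J=\|f(u)\|_{\cN_J}+\|\partial_xf(u)\|_{\cN_J}$. This quantity is continuous
in $J$ and tends to zero as $J$ shrinks to a point. By \eqref{L1} and
\eqref{holder},
\[
n_J\lesssim\|u\|_{L^6_J}^{9/5}(1+n_J)^{k-4/5},
\]
so (i) follows by continuity. A second continuity argument, using (i) and
\eqref{six}, gives (ii). Subdividing $I$ gives the bound in (iii) and
$n_I<\infty$. When $I=\R$, \eqref{dual} then shows that $U(-t)u(t)$ is Cauchy in
$H^1$ as $t\to\pm\infty$.
\end{proof}

\begin{lemma}\label{stab}
For every $\Lambda$ there is $\varepsilon>0$ with the following property. Let
$u$ be as in Lemma~\ref{apriori}, with $0\in I$, and let $w\in C(I;H^1)$ solve
$\partial_tw+\partial_x\Delta w+\partial_x(f(w)+e)=0$. If
\[
\tn w\tn_I\le\Lambda,\qquad \|u(0)-w(0)\|_{L^2}+\|e\|_{\cN_I}\le\varepsilon,
\]
then $\|u\|_{L^6_I}\le C(\Lambda)$.
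\end{lemma}

\begin{proof}
We treat positive times. Split them into $O_\Lambda(1)$ intervals
$[t_j,t_{j+1}]$ on which the $L^6$ norm of $w$ is at most $\eta$, where
$\eta=\eta(\Lambda)\le\eta_0/2$ is small. Let
$J=[t_j,t]\subset[t_j,t_{j+1}]$, and suppose that $\|u\|_{L^6_J}\le2\eta$. Then
$\tn u\tn_J\lesssim1$. By \eqref{L0} and \eqref{holder}, the norm $d$ of $u-w$
in $L^\infty_tL^2\cap L^5$ on $J$ satisfies
\[
d\le C\|(u-w)(t_j)\|_{L^2}+C\varepsilon+C(\Lambda)\eta^{9/5}d .
\]
We absorb the last term. By induction on $j$ we get
$d\le C(\Lambda)\varepsilon$, and \eqref{six} gives
$\|u-w\|_{L^6_J}^6\le C(\Lambda)\varepsilon^{1/2}$. For small $\varepsilon$ this
implies $\|u\|_{L^6_J}\le3\eta/2$. By continuity the bound holds on the whole of
each interval.
\end{proof}

\section{Compact solutions in the energy space}\label{sec:compact}

We need the sharp Gagliardo-Nirenberg inequality, due to Weinstein \cite{We}.

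\begin{theorem}\label{GN}
For all $u\in H^1(\R^2)$,
\[
\int|u|^{k+2}\le\Big(\frac{\|\nabla u\|_{L^2}}{\|\nabla Q\|_{L^2}}\Big)^k
\frac{M(u)}{M(Q)}\int Q^{k+2}.
\]
\end{theorem}

Put $S=E+M/2$. Testing \eqref{ground} against $Q$ and $z\cdot\nabla Q$ gives
\[
\|Q_x\|_{L^2}^2=\|Q_y\|_{L^2}^2=S(Q)=\frac k4M(Q),\qquad
\int Q^{k+2}=\rho^2=\frac{k+2}2M(Q).
\]
Apply Theorem~\ref{GN} to $u(\lambda x,y/\lambda)$ and minimize in $\lambda$.
With
\[
\alpha=\frac{\|u_x\|_{L^2}^2}{\|Q_x\|_{L^2}^2},\qquad
\beta=\frac{\|u_y\|_{L^2}^2}{\|Q_y\|_{L^2}^2},\qquad
\gamma=\frac{M(u)}{M(Q)},
\]
we obtain
\begin{equation}\label{aniso}
\int|u|^{k+2}\le\rho^2\alpha^{k/4}\beta^{k/4}\gamma
\le\rho^{-k}\|u\|_{H^1}^{k+2}.
\end{equation}
The second step is the weighted arithmetic-geometric mean inequality. Define
\[
\cG=\{u\in H^1: S(u)<S(Q),\ \|u\|_{H^1}<\rho\},\qquad
K(u)=\int u_y^2-\frac k2\int F(u).
\]

\begin{lemma}\label{var}
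\begin{itemize}
\item[(i)] If $\|u\|_{H^1}\le\rho$, then
$S(u)\ge S(Q)\rho^{-2}\|u\|_{H^1}^2$.
\item[(ii)] Solutions with data in $\cG$ are global and remain in $\cG$.
\item[(iii)] $K>0$ on $\cG\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{aniso}. It shows that a solution with $S<S(Q)$
cannot reach the sphere $\|u\|_{H^1}=\rho$, and Theorem~\ref{lwp} then gives
(ii).

Let $u\in\cG\setminus\{0\}$. By \eqref{aniso}, $S(\lambda u)$ increases for
$0<\lambda\le1$, so $\lambda u\in\cG$. Also $K(\lambda u)>0$ for small
$\lambda$. It thus suffices to show that $K$ has no zero in
$\cG\setminus\{0\}$. If $K(u)=0$, then $\int F(u)=M(Q)\beta/2$. Hence
\eqref{aniso} and the arithmetic-geometric mean inequality give
\[
1\le\alpha^{k/4}\beta^{k/4-1}\gamma
\le\Big[\frac2k\Big(\frac k4\alpha+\Big(\frac k4-1\Big)\beta+\gamma\Big)
\Big]^{k/2}=\Big(\frac{S(u)}{S(Q)}\Big)^{k/2}<1,
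\]
which is absurd.
\end{proof}

\begin{theorem}\label{compact}
Suppose that some solution in $\cG$ does not belong to $L^6_\R$. Then there are
a nonzero solution $u$ in $\cG$ and a Lipschitz path $z(t)=(X(t),Y(t))$ such
that $\{u(t,\cdot+z(t)):t\in\R\}$ is precompact in $H^1$.
\end{theorem}

\begin{proof}
Let $s_*$ be the supremum of those $s$ for which the solutions in $\cG$ with
$S\le s$ form a bounded set of $L^6_\R$. Lemmas~\ref{apriori}(ii) and
\ref{var}(i) give $s_*>0$, and by hypothesis $s_*<S(Q)$.

\smallskip
\emph{Step 1. Let $u_n$ be solutions in $\cG$ with $\limsup S(u_n)\le s_*$,
$\|u_n\|_{L^6_\R}\to\infty$ (infinite values allowed) and
$\inf_n\|u_n(0)\|_{L^4}>0$. Then a subsequence of $u_n(0)$ converges in $H^1$
after translations.}

A bounded sequence in $H^1$ that does not tend to zero in $L^4$ has a nonzero
weak limit point after translations \cite[Lemma I.1]{Li}. So we may assume that
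$u_n(0)=\phi+r_n$ with $\phi\ne0$ and $r_n\rightharpoonup0$. By weak convergence
and the Brezis-Lieb lemma,
\[
\|u_n(0)\|_{H^1}^2=\|\phi\|_{H^1}^2+\|r_n\|_{H^1}^2+o(1),\qquad
S(u_n)=S(\phi)+S(r_n)+o(1).
\]
Suppose that $\|r_n\|_{H^1}\ge c>0$ along a subsequence. By
Lemma~\ref{var}(i), for large $n$ both $\phi$ and $r_n$ lie in $\cG$ and have
$S\le s_*-c'$, with $c'>0$. The corresponding solutions $v$ and $w_n$ are then
bounded in $\tn\cdot\tn_\R$.

Since $\partial_tw_n$ is bounded in $H^{-2}$, a subsequence of $w_n$ converges
to some $w$ in $C_{\rm loc}(\R;L^p_{\rm loc})$ for all $p<\infty$. The limit
solves the integral equation with zero data, and $\tn w\tn_\R<\infty$. Using
\eqref{L0} and \eqref{holder} on intervals where $w$ is small in $L^6$, we get
$w=0$. Approximating $v$ in $L^6_\R$ by functions of compact support, we deduce
that $\|vw_n\|_{L^3_\R}\to0$. Now $e_n=f(v)+f(w_n)-f(v+w_n)$ satisfies
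\[
|e_n|\lesssim|vw_n|^{9/10}(|v|+|w_n|)^{k-4/5},
\]
so $\|e_n\|_{\cN_\R}\to0$ by \eqref{holder}. Lemma~\ref{stab}, applied with
$v+w_n$, bounds $u_n$ in $L^6_\R$. This contradiction shows that $r_n\to0$.

\smallskip
\emph{Step 2. The minimal solution.} Take solutions $u_n$ in $\cG$ with
$S(u_n)\le s_*+1/n$ and $\|u_n\|_{L^6_\R}\to\infty$. Choose the time origin so
that the $L^6$ norms on both half-lines tend to infinity. Then move it to the
first time $t\ge0$ at which $\|u_n(t)\|_{L^4}\ge\eta_1$. By
Lemma~\ref{apriori}(ii) this time exists, and both norms still tend to infinity.
By Step 1 we may assume that $u_n(0)$ converges in $H^1$. The limit is nonzero,
lies in $\cG$, and has $S\le s_*$. Let $u$ be the solution with these data. By
Lemmas~\ref{apriori}(iii) and \ref{stab}, $u$ has infinite $L^6$ norm on every
half-line.

We claim that $\inf_t\|u(t)\|_{L^4}>0$. Suppose that $\|u(t_n)\|_{L^4}\to0$, and
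let $t_n'$ be the first time after $t_n$ with $\|u(t_n')\|_{L^4}=\eta_1$. By
Step 1, a subsequence of translates of $u(t_n')$ converges in $H^1$ to $v(0)$,
for a nonzero solution $v$ in $\cG$. If $t_n'-t_n$ has a finite limit point
$\tau$, then $v(-\tau)=0$, which is impossible. Otherwise
$\|v(t)\|_{L^4}\le\eta_1$ for all $t\le0$. Lemmas~\ref{apriori} and \ref{stab}
then give $u\in L^6_{(-\infty,t_n']}$ for large $n$, which is again impossible.
This proves the claim. By Step 1, the orbit of $u$ is precompact in $H^1$ modulo
translations.

\smallskip
\emph{Step 3. The path.} There is $R$ such that, for each $t$, some disc of
radius $R$ contains three quarters of the mass of $u(t)$. Let $z(t)$ be its
center. Any two such discs meet, so $\{u(t,\cdot+z(t))\}$ is precompact. The
solution is bounded in $H^1$ and Lipschitz in $H^{-2}$, hence uniformly
continuous in $L^2$. So there is $\tau>0$ such that $|z(t)-z(s)|\le2R$ for
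$|t-s|\le\tau$. We replace $z$ by its piecewise linear interpolation at the
points of $\tau\Z$, which changes it by a bounded amount.
\end{proof}

\section{Motion of compact solutions}\label{sec:motion}

In this section $u$ and $(X,Y)$ are given by Theorem~\ref{compact}, and the
constants may depend on them. The closure of $\{u(t,\cdot+z(t))\}$ is a compact
subset of $\cG\setminus\{0\}$. By Lemma~\ref{var}(iii) there is $\kappa>0$ with
\begin{equation}\label{kappa}
K(u(t))\ge\kappa\quad\text{for all }t .
\end{equation}
For $2\le p<\infty$, $u(t)$ is bounded in $L^p$, and
\begin{equation}\label{tight}
\lim_{D\to\infty}\ \sup_t\int_{|z-z(t)|>D}
\big(|\nabla u|^2+|u|^p\big)\,dz=0 .
\end{equation}
We fix the exponents $a=3.1$ and $b=3.05$, and write
\[
q(t,y_0)=\|u(t)\|_{L^{100}(\{y>y_0\})}.
\]

Our first estimate concerns a half-plane that the center does not enter. Its
constant does not depend on the length of the time interval.

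\begin{proposition}\label{exterior}
If $I$ is a bounded interval and $Y<y_0$ on $I$, then
\[
\int_Iq(t,y_0)^5\,dt\lesssim1+\int_I(y_0-Y(t))^{-a}\,dt .
\]
\end{proposition}

\begin{proof}
Let $\varepsilon_0\in(0,1]$, to be chosen in Step 3. No constant before that step
depends on it. Call $(I,y_0)$ \emph{admissible} if $Y<y_0$ on $I$ and
$\int_I(y_0-Y)^{-a}dt\le\varepsilon_0$. By subdivision, it suffices to prove that
\begin{equation}\label{goal}
\int_Iq(t,y_0)^5\,dt\le C_0
\end{equation}
for admissible pairs. Let $Z(T)$ be the supremum of $\int_Iq(t,y_0)^{16/3}dt$
over the admissible pairs with $|I|\le T$. Then $Z(0)=0$ and
$Z(T)\le Z(T+\tau)\le Z(T)+C\tau$. We assume that $Z(T)\le1$, and we prove
\eqref{goal} for $|I|\le T$ together with $Z(T)\le1/2$. The proposition then
follows by continuity. Fix an admissible pair with $|I|\le T$.

\smallskip
\emph{Step 1. Larger half-planes.} Let $\ell\ge1$. Cut $I$ into unit intervals
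and at most one shorter interval. Since $Y$ is Lipschitz, only $O(\ell^a)$ of
them contain a time at which $y_0-Y\le2\ell$. The rest of $I$ consists of
$O(\ell^a)$ intervals on which $y_0-\ell-Y\ge(y_0-Y)/2$. Each of these splits
into at most nine intervals that are admissible for $y_0-\ell$. Therefore
$\int_Iq(t,y_0-\ell)^{16/3}dt\lesssim\ell^a$. Set
\[
g_\ell(t)=\int_{y>y_0-\ell}\big(|f(u)|+|\partial_xf(u)|\big)\,dz .
\]
As $k\ge5$, H\"older's inequality gives
\[
g_\ell\lesssim q(t,y_0-\ell)^4\,\||u|^{k-4}\|_{L^{50/23}}\|u\|_{H^1}
\lesssim q(t,y_0-\ell)^4\lesssim1 .
\]
Hence
\begin{equation}\label{g}
\int_Ig_\ell(t)^p\,dt\lesssim\ell^a\qquad(\ell\ge1,\ \ 4/3\le p\le4).
\end{equation}

\smallskip
\emph{Step 2. Frequency blocks.} Write $u=\sum Pu$. Here $P=P^\pm_{\nu,\mu}$,
with $\nu,\mu\in2^\Z$, is a smooth Littlewood-Paley projection to the region
$|\xi|\sim\nu$, $|\eta|\sim\mu$, $\pm\xi\eta>0$. Fix a block and put
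\begin{gather*}
\bar\nu=\min(1,\nu),\qquad\bar\mu=\min(1,\mu),\qquad
\sigma^2=\min(\nu,\mu)\,\nu^{-1/2},\\
\lambda=\max(\nu,\nu^{-1},\mu,\mu^{-1}),\qquad
\epsilon=\tfrac1{400},\qquad\ell=\lambda^\epsilon/\bar\mu .
\end{gather*}
The kernel $H(t,x,y)$ of $U(t)P$ satisfies, for every $n$,
\begin{align}
|H|&\lesssim\min\big(|t|^{-2/3},\sigma^2|t|^{-1/2}\big),\qquad
|\partial_xH|\lesssim\nu\sigma^2|t|^{-1/2},\label{H1}\\
|H|&\lesssim_n\nu\mu\,(1+\mu y+\nu\mu^2|t|)^{-n}
\qquad\text{if }y\ge0\text{ and }\pm t\ge0 .\label{H2}
\end{align}
Indeed, the first bound comes from Lemma~\ref{linear}(i). The phase
$x\xi+y\eta+t\xi(\xi^2+\eta^2)$ has second derivatives $6t\xi$ in $\xi$ and
$2t\xi$ in $\eta$. Van der Corput's lemma in either variable gives the rest of
\eqref{H1}. In \eqref{H2}, the $\eta$-derivative of the phase is
$y+2t\xi\eta\gtrsim y+\nu\mu|t|$, and we integrate by parts in $\eta$.

Let $J\subset I$ be an interval. Let $t_J$ be its left endpoint for the sign
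$+$, and its right endpoint for the sign $-$. On $J$ we have $Pu=w_J+w_J'$,
where
\begin{align*}
w_J(t)&=U(t-t_J)Pu(t_J)
-\int_{t_J}^tU(t-s)P\partial_x\big(\one_{y>y_0-\ell}f(u)\big)\,ds,\\
w_J'(t)&=-\int_{t_J}^tU(t-s)P\partial_x\big(\one_{y\le y_0-\ell}f(u)\big)\,ds .
\end{align*}
The choice of $t_J$ allows us to use \eqref{H2} for $w_J'$. For $y>y_0$ it gives
$|w_J'(t,x,y)|\lesssim\omega(t)$, where
\[
\omega(t)=\sum_{i\ge0}\int_I
\nu\mu\,\big(1+2^i\mu\ell+\nu\mu^2|t-s|\big)^{-n}g_{2^{i+1}\ell}(s)\,ds
\]
does not depend on $J$. Note that $\mu\ell\ge\lambda^\epsilon$ and
$\ell\le\lambda^2$. For a fixed large $n$, Young's inequality and \eqref{g} yield
\[
\|\omega\|_{L^3}+\|\omega\|_{L^4}\lesssim
\sum_{i\ge0}\lambda\,(2^i\lambda^\epsilon)^{1-n}(2^i\lambda^2)^a\lesssim1 .
\]
For $w_J$ we use \eqref{H1}, the Hardy-Littlewood-Sobolev inequality, and the
$TT^*$ argument for the free term. On $J$ they give
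\begin{equation}\label{wJ}
\|w_J\|_{L^3_tL^\infty}\lesssim1+\|g_\ell\|_{L^{3/2}(J)},\qquad
\|w_J\|_{L^4_tL^\infty}\lesssim\sigma+\bar\nu\sigma^2\|g_\ell\|_{L^{4/3}(J)}.
\end{equation}

Let $e(t)=\|Pu(t)\|_{L^\infty(\{y>y_0\})}$. Since
$\|Pu\|_{L^2}\lesssim(1+\nu+\mu)^{-1}$, Bernstein's inequality gives
$e\lesssim(\bar\nu\bar\mu)^{1/2}$.

If $\mu\ge1$, we split $I$ into $O(\ell^a)$ intervals with
$\|g_\ell\|_{L^{3/2}(J)}\le1$. The first bound in \eqref{wJ} gives
$\int_Ie^3\lesssim\lambda^{a\epsilon}$.

If $\mu<1$, we split $I$ into $O(1+\ell^a(\bar\nu\sigma)^{4/3})$ intervals with
$\bar\nu\sigma\|g_\ell\|_{L^{4/3}(J)}\le1$. In this case $\sigma\le1$ and
$\sigma^2\le\mu\bar\nu^{-1/2}$. The second bound in \eqref{wJ} gives
\[
\int_Ie^4\lesssim1+\ell^a\bar\nu^{4/3}\sigma^{16/3}
\lesssim\lambda^{a\epsilon}\mu^{8/3-a}.
\]

Since $\frac83-a+\frac9{20}=\frac1{60}$, in both cases
$\int_Ie^{49/10}\lesssim\lambda^{a\epsilon}(\bar\nu\bar\mu)^{1/60}$.
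Interpolating with $L^2$, we find
\[
\int_I\|Pu\|_{L^{100}(\{y>y_0\})}^5\,dt
\le\int_Ie^{49/10}\|Pu\|_{L^2}^{1/10}\,dt\lesssim\lambda^{a\epsilon-1/60}.
\]
The last exponent is negative, and there are $O(1+j)$ blocks with $\lambda=2^j$.
Summing the fifth roots over all blocks proves \eqref{goal}.

\smallskip
\emph{Step 3. Closing the bootstrap.} The set of $t\in I$ with $y_0-Y(t)\le D$
has measure at most $\varepsilon_0D^a$. By \eqref{goal},
\[
\int_Iq(t,y_0)^{16/3}dt\le C\varepsilon_0D^a
+C_0\sup_t\|u(t)\|_{L^{100}(\{|z-z(t)|>D\})}^{1/3}.
\]
By \eqref{tight}, this is at most $1/2$ if we first take $D$ large and then
$\varepsilon_0$ small.
\end{proof}

We now define the virial functional. For $R\ge1$ let
\[
\psi(s)=(1+s^2)^{-3},\qquad W(y)=\int_{-\infty}^{y/R}\psi(s)\,ds,\qquad
\varphi=RW,\qquad\cA=\varphi\,\partial_y+\tfrac12\varphi' .
\]
Then $\varphi'=\psi(y/R)\lesssim W\lesssim1$ and
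$|\varphi'''|\lesssim R^{-2}\varphi'$. Fix an even $\chi\in C_c^\infty(-2,2)$
with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $\Xi$, $\Pi$ and $\cB$ be the
Fourier multipliers with symbols
\[
\chi(R^2\xi),\qquad\chi(R\eta/n_0),\qquad i\,\frac{1-\chi(R^2\xi)}{\xi},
\]
respectively, where $n_0\ge1$ is an absolute constant chosen below. With
$\Gamma=1-\Pi$, set
\[
V_R(t)=\langle\cA\cB\Gamma u(t),\Gamma u(t)\rangle_{L^2}.
\]
Below, $o(1)$ denotes a quantity that tends to zero as $R\to\infty$, uniformly
in $t$. All estimates remain uniform if $u$ and $Y$ are translated together in
$y$.

\begin{lemma}\label{virial}
For large $R$,
\begin{align}
|V_R(t)|&\lesssim R^3\big\|W(|u|+|u_y|)\big\|_{L^2},\label{V0}\\
V_R'(t)&=2\psi(Y(t)/R)\,K(u(t))+o(1),\label{V1}\\
V_R'(t)&\ge-C\sum_{j\ge0}2^{-5j}
\min\big(1,\ o(1)\,R\,q(t,-2^jR)^5\big).\label{V2}
\end{align}
\end{lemma}

\begin{proof}
Between two points $y$ and $y'$, the weights $W$ and $\varphi'$ change by a
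factor of at most $C(1+|y-y'|/R)^6$. Hence $\Pi$, $\Gamma$ and
$R\partial_y\Pi$ are bounded for the norms $\|W^{\pm1}\cdot\|_{L^2_y}$,
uniformly in $R$. Since $\|\cB\|_{L^2\to L^2}\le R^2$, we get \eqref{V0}.

The operators $\cA$ and $\cB$ are skew-symmetric and commute, and
$\cB\partial_x=-(1-\Xi)$. The equation therefore gives
\[
V_R'=-2\langle\cA(1-\Xi)\Gamma u,\ \Delta\Gamma u+\Gamma f(u)\rangle .
\]
The term with $\partial_x^2$ vanishes by skew-symmetry. Put
\[
v=(1-\Xi)^{1/2}\Gamma u,\qquad
\Theta=\Gamma\cA\Xi\Gamma u+\Pi\cA\Gamma u+\cA\Pi u ,
\]
so that $\Gamma\cA(1-\Xi)\Gamma u=\cA u-\Theta$. Integrating by parts in $y$, we
obtain
\begin{equation}\label{id}
V_R'=2\int\varphi'v_y^2-\frac12\int\varphi'''v^2-k\int\varphi'F(u)
+2\langle\Theta,f(u)\rangle .
\end{equation}
To justify this, mollify $u$ and $f(u)$ in space and pass to the limit, using
$u\in C(\R;H^1)$ and $f(u)\in C(\R;L^2)$.

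By precompactness,
\[
\|\Xi u\|_{H^1}+\|\Pi u\|_{H^1}+\|v-u\|_{H^1}+\|\Pi f(u)\|_{L^2}=o(1).
\]
Bernstein's inequality in $x$ gives
\begin{equation}\label{bern}
R\,\|\Xi u\|_{L^\infty_xH^1_y}\lesssim\|\Xi u\|_{H^1}=o(1).
\end{equation}
Sobolev's embedding, with less than half a derivative in each variable, gives
\begin{equation}\label{fL1}
\|f(u)\|_{L^1_xL^2_y}=\|u\|_{L^{k+1}_xL^{2k+2}_y}^{k+1}\lesssim1 .
\end{equation}
By \eqref{bern} and \eqref{fL1}, the first term of $\Theta$ contributes $o(1)$
to \eqref{id}. Since $\|\cA\Pi g\|_{L^2}\lesssim\|\Pi g\|_{L^2}$, the other two
contribute $O(\|\Pi f(u)\|_{L^2}+\|\Pi u\|_{L^2})=o(1)$. Thus
\[
V_R'=\int\psi(y/R)\big(2u_y^2-kF(u)\big)+o(1),
\]
and \eqref{V1} follows from \eqref{tight}.

We turn to \eqref{V2}. The function $v$ has frequencies $|\eta|\ge n_0/R$. So it
is the convolution in $y$ of $v_y$ with $k_0(n_0y/R)$, where $k_0$ is the kernel
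of the multiplier $(1-\chi(2\eta))/(i\eta)$. This kernel is bounded and rapidly
decreasing. It follows that
\[
\int|\varphi'''|v^2\le CR^{-2}\int\varphi'v^2\le Cn_0^{-2}\int\varphi'v_y^2,
\]
with $C$ independent of $n_0$. We fix $n_0$ so large that the first two terms in
\eqref{id} have a nonnegative sum. Then
\[
V_R'\ge-C\int W\,G\,|f(u)|,\qquad G=|u|+W^{-1}|\Theta| .
\]
In the second term of $\Theta$, write
$\cA g=\partial_y(\varphi g)-\frac12\varphi'g$. The weighted bounds at the start
of the proof give, for each $x$,
\[
\|G\|_{L^2_y}\lesssim R\|\Xi u\|_{H^1_y}+\|u\|_{L^2_y}.\]
Hence $\|G\|_{L^\infty_xL^2_y}\lesssim1$ and $\|G\|_{L^2}=o(1)R$. Moreover,
\[
\|f(u)\|_{L^2(\{y>y_0\})}\le q(t,y_0)^5\,\||u|^{k-4}\|_{L^{20/9}}
\lesssim q(t,y_0)^5 .
\]
Together with \eqref{fL1}, these bounds yield
\[
\int_{y>y_0}G\,|f(u)|\lesssim\min\big(1,\ o(1)\,R\,q(t,y_0)^5\big).
\]
Since $W\lesssim\sum_{j\ge0}2^{-5j}\one_{y>-2^jR}$, we obtain \eqref{V2}.
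\end{proof}

With these estimates we can describe the path of the center.

\begin{proposition}\label{graph}
There is a Lipschitz function $h:\R\to\R$ such that
\[
\sup_{t\ge0}|X(t)-h(Y(t))|<\infty .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The time spent near a maximum.} Let $I=[t_1,t_2]$. Translate in
$y$ so that $\max_IY=0$, and set
\[
m(R)=\big|\{t\in I:Y(t)\ge-R\}\big| .
\]
Given $R_0$, choose $R\in\{R_0,2R_0,4R_0,\dots\}$ to maximize $R^{-b}m(R)$. This
is possible because $m\le|I|$. Then
\begin{equation}\label{doubling}
m(2^jR)\le2^{jb}m(R)\qquad(j\ge0).
\end{equation}
We claim that there is $R_*$, independent of $I$, such that for $R_0\ge R_*$
\begin{equation}\label{key}
(R/R_0)^b\,m(R_0)\le m(R)\lesssim|V_R(t_1)|+|V_R(t_2)| .
\end{equation}
The first inequality holds by the choice of $R$. For the second, let $\Lambda$
be a large power of $2$. By \eqref{V1}, \eqref{kappa} and \eqref{doubling},
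\begin{equation}\label{near}
\int_{I\cap\{Y\ge-\Lambda R\}}V_R'\,dt
\ge\Big(\frac\kappa4-o(1)\Lambda^b\Big)m(R).
\end{equation}

On $I\cap\{Y<-\Lambda R\}$ we use \eqref{V2}. Fix $j$, and consider first the
times with $-2^{j+2}R\le Y<-\Lambda R$. There are none unless
$2^{j+2}>\Lambda$, and their measure is $O(2^{jb}m(R))$. At these times we bound
the minimum in \eqref{V2} by $1$. After summation in $j$ they contribute
$O(\Lambda^{b-5}m(R))$.

The remaining times lie in those components $J$ of $I\cap\{Y<-2^{j+1}R\}$ on
which $Y$ falls below $-2^{j+2}R$. Since $\max_IY=0$, each such $J$ has an
endpoint at which $Y=-2^{j+1}R$. As $Y$ is Lipschitz, $J$ contributes at least
$cR$ to $m(2^{j+2}R)$. So there are $O(2^{jb}m(R)/R)$ such components. On each
of them $-2^jR-Y\ge|Y|/2$. Because $b<a$, \eqref{doubling} gives
\[
\int_{I\cap\{Y<-R\}}|Y|^{-a}dt
\le\sum_{i\ge0}(2^iR)^{-a}m(2^{i+1}R)\lesssim R^{-a}m(R).
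\]
Proposition~\ref{exterior} now yields
\[
\sum_J\int_Jq(t,-2^jR)^5\,dt\lesssim2^{jb}\,\frac{m(R)}R .
\]
Summing in $j$, we conclude that
\[
\int_{I\cap\{Y<-\Lambda R\}}V_R'\,dt\ge-\big(C\Lambda^{b-5}+o(1)\big)m(R).
\]
Add this to \eqref{near}, and choose first $\Lambda$ and then $R_*$ large. We
get $V_R(t_2)-V_R(t_1)\ge\kappa m(R)/8$, which proves \eqref{key}.

\smallskip
\emph{Step 2. $Y$ does not stall.} By \eqref{key} and \eqref{V0},
\begin{equation}\label{cubic}
(R/R_0)^b\,m(R_0)\lesssim R^3 .
\end{equation}
Since $b>3$ and $R\ge R_0$, this gives $m(R_0)\lesssim R_0^3$. In particular, if
the oscillation of $Y$ on $I$ is at most $R_0$, with $R_0\ge R_*$, then
$|I|\lesssim R_0^3$.

\smallskip
\emph{Step 3. $Y$ does not turn back.} Take $R_0=R_*$, and suppose that
$Y(t_1)\le-L$ and $Y(t_2)\le-L$ with $L\ge R_*$. Then $m(R_*)\ge cR_*$. By
\eqref{cubic}, $R$ is bounded independently of $I$ and $L$. For such $R$,
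\eqref{V0} and \eqref{tight} show that $|V_R(t_1)|+|V_R(t_2)|$ tends to zero
uniformly as $L\to\infty$. This contradicts \eqref{key} when $L$ is large.

The same argument applies to the solution $u(t,x,-y)$. Hence there is $L\ge R_*$
such that on no interval does $Y$ take a value that is at least $L$ above both
of its endpoint values, or at least $L$ below both of them.

\smallskip
\emph{Step 4. The graph.} Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time
after $\tau_j$ at which $|Y-Y(\tau_j)|=L$. By Step 2 and the Lipschitz bound on
$Y$, these times exist and satisfy $cL\le\tau_{j+1}-\tau_j\le CL^3$. By Step 3,
all the increments $Y(\tau_{j+1})-Y(\tau_j)$ have the same sign. Define
$h(Y(\tau_j))=X(\tau_j)$. Extend $h$ linearly between these points, and by a
constant on the remaining half-line. Since $X$ is Lipschitz, $h$ has the
required properties.
\end{proof}

\section{Scattering in the energy space}\label{sec:end}

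It remains to use the sign of the nonlinearity.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $u_0\neq0$. The hypotheses and the conclusion are invariant
under scaling, so we may also assume that $M(u_0)=M(Q)$. Then \eqref{GR1} and
\eqref{GR2} say that $u_0\in\cG$. By Lemma~\ref{apriori}(iii), it suffices to
show that every solution in $\cG$ belongs to $L^6_\R$.

Suppose not. Let $u$, $(X,Y)$ and $h$ be given by Theorem~\ref{compact} and
Proposition~\ref{graph}. Since $k$ is odd, $f(u)\ge0$. By precompactness there is
$c_0>0$ such that
\begin{equation}\label{positive}
\int f(u(t))\,dz\ge c_0\quad\text{for all }t .
\end{equation}
Let $R\ge1$, and let $h_R$ be a mollification of $h$ at scale $R$. Then
\[
|h_R-h|\lesssim R,\qquad |h_R'|\lesssim1,\qquad |h_R''|\lesssim R^{-1}.
\]
By Proposition~\ref{graph} there is $C_1$, independent of $R$, such that
$|x-h_R(y)|\le C_1R$ on the disc $D_t=\{|z-z(t)|\le R\}$ for all $t\ge0$. Fix
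$\theta\in C_c^\infty(\R)$ with $\theta(s)=s$ for $|s|\le C_1$, and define
\[
\Phi(t,x,y)=R\,\theta\Big(\frac{x-h_R(y)}R\Big)\,
\chi\Big(\frac{y-Y(t)}{R^3}\Big).
\]
We have $\Phi_x=1$ on $D_t$ and $|\Phi_x|\lesssim1$ everywhere. The factor
containing $\theta$ does not depend on time, so
\[
|\Phi_t|+|\partial_x\Delta\Phi|\lesssim R^{-2}.
\]
The support of $\Phi(t)$ has area $O(R^4)$. For almost every $t\ge0$ the
equation gives
\[
\frac d{dt}\int\Phi u\,dz
=\int\Phi_xf(u)\,dz+\int(\Phi_t+\partial_x\Delta\Phi)\,u\,dz .
\]
By \eqref{positive} and \eqref{tight}, the first term on the right is at least
$c_0-o(1)$. For the second we apply the Cauchy-Schwarz inequality separately on
$D_t$ and on its complement. This bounds it in absolute value by
\[
CR^{-1}\|u(t)\|_{L^2}+C\|u(t)\|_{L^2(\R^2\setminus D_t)}=o(1).
\]
For a fixed large $R$ we therefore have $\frac d{dt}\int\Phi u\,dz\ge c_0/2$ for
almost every $t\ge0$. On the other hand,
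$|\int\Phi u\,dz|\lesssim R^3M(u)^{1/2}$ for all $t$. This contradiction proves
the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function
$S(\lambda Q)=\rho^2\big(\frac{\lambda^2}2-\frac{\lambda^{k+2}}{k+2}\big)$ is
strictly increasing on $[0,1]$. So $\lambda Q\in\cG$ for $0<\lambda<1$, and we
have just shown that all solutions in $\cG$ scatter.
\end{proof}

\end{document}
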